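\documentclass[aps,amsmath,amssymb,amsfonts,onecolumn]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\SSA}{\mbox{SSA$_2$}}

\begin{document}

\title{Strong Subadditivity, Jordan Structure and Information Causality
in General Probabilistic Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barnum {\em et al.} (arXiv:0909.5075) derived information causality from three
properties of measurement entropy: equality with mixing entropy
({\em monoentropicity}), strong subadditivity, and the Holevo bound. They later
removed the first. We show that in their original theorem the Holevo bound is
redundant. For {\em saturated} systems, which admit all fine-grained
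measurements and have a closed set of atomic effects, we show that strong
subadditivity suffices by itself, and that so does the Holevo bound.

These results follow from a classification. A saturated or monoentropic system
$B$ satisfies $I(X:Y|B)\geq 0$ for two classical bits $X$ and $Y$ if and only if
its state space is that of a Euclidean Jordan algebra and its entropy is the von
Neumann entropy. No symmetry, spectral decomposition or smoothness is assumed.
In a theory of such systems that is closed under composition and has product
states, the Bell correlations of any number of parties are quantum, a conclusion
that information causality itself does not yield. Examples show that strong
subadditivity alone does not suffice for arbitrary test spaces, and that the
closedness condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Much of quantum information theory rests on a few inequalities for the von
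Neumann entropy. These can be stated in any probabilistic theory, so one can ask
how much of quantum theory they encode. A test case is the principle of
{\em information causality} (IC) of Paw{\l}owski {\em et al.} \cite{Petal},
according to which an $m$-bit message gives its recipient access to at most $m$
bits of the sender's data, whatever non-signaling state they share. IC follows
from the quantum entropy inequalities, and it implies Tsirel'son's bound.

Barnum {\em et al.} \cite{BBC} examined this argument using the {\em measurement
entropy}, the least Shannon entropy of the outcomes of a test. Their main result
(Theorem 4 of \cite{BBC}) is that IC holds if this entropy equals the mixing
entropy, is strongly subadditive, and obeys the Holevo bound. They asked whether
fewer conditions would do, and whether one simple postulate might imply all
three. An addendum \cite{Add} removed the first condition. The other two are
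both instances of data processing, and the related derivations in
\cite{AS,DLR} likewise assume a data processing inequality that covers
measurements. In quantum theory, strong subadditivity gives the Holevo bound by
way of Stinespring dilation. As Dahlsten {\em et al.} note \cite{DLR}, that
argument is not available in general.

We show that no dilation is needed. We use only the case of strong
subadditivity in which two classical bits are conditioned on one general system,
\begin{equation}\label{ssa}
I(X:Y|B)\geq 0 ,
\end{equation}
and we consider two classes of systems. One consists of the monoentropic systems
of \cite{BBC}, with arbitrary test spaces. The other consists of the
{\em saturated} systems, whose entropy is the minimum over all fine-grained
measurements, as in \cite{SW,KNI} and Appendix C of \cite{BBC}. In both classes,
(\ref{ssa}) holds exactly for the state spaces of Euclidean Jordan algebras with
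their von Neumann entropy. It therefore implies the Holevo bound and IC. For
saturated systems it also implies monoentropicity, and it is {\em equivalent} to
the Holevo bound, so either hypothesis of \cite{Add} can be dropped.

The conclusion can be strengthened too. IC is now known to exclude the
almost-quantum set \cite{DB}, but also to admit post-quantum correlations, even
in the smallest Bell scenario \cite{PW}. (See \cite{GM} for a generalized
principle.) By contrast, our hypotheses force all Bell correlations to be
quantum, provided product states can be prepared.

There are earlier routes from entropy to Jordan algebras. Harremo\"es
\cite{Har} showed that a state space of rank two with a monotone Bregman
divergence is a ball. The closest work is that of Arai, Ono and Umekawa
\cite{AOU}. They define a different entropy, using only a class of sharp
observables, and obtain a Jordan algebra by assuming that this entropy attains
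the logarithm of the information capacity and has a third-order Taylor expansion
at its maximum. Our last step, in which an inner product and a Jordan product
are read from the quadratic and cubic terms, appears in their work. They observe
that their characterization fails for the usual measurement entropy, which is
the one treated here. For this entropy, optimal measurements need not be sharp
and pure states need not have entropy zero. Our main task is to derive these
properties, and the necessary regularity, from (\ref{ssa}).

Section \ref{sec:systems} fixes the framework. Section \ref{sec:analytic}
collects analytic consequences of (\ref{ssa}), and Section \ref{sec:jordan}
gives the classification. Section \ref{sec:ic} applies it to IC and to Bell
correlations, and presents two counterexamples. Section \ref{sec:conc} lists
open questions. The appendices construct the Jordan product, treat the Holevo
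bound as a sole hypothesis, and verify the entropy inequalities in Jordan
algebras.

\section{Systems and Their Entropies}\label{sec:systems}

As in \cite{BBC}, a {\em system} $B$ consists of a collection of finite
{\em tests} and a compact, convex, finite-dimensional set $\Omega$ of
{\em states}, which are probability assignments to the outcomes of the tests.
Let $V$ be the span of $\Omega$, of dimension $d$. Let $C$ be the cone generated
by $\Omega$, with interior $C^\circ$ and dual cone $C^*$, and let $u\in V^*$ be
the functional equal to $1$ on $\Omega$. We order $V$ and $V^*$ by these cones.
An {\em effect} is a functional $e$ with $0\leq e\leq u$. A {\em measurement} is
a finite list of nonzero effects with sum $u$. Each test defines a measurement.

We use natural logarithms and put $\phi(t)=-t\ln t$. For $a\in C$ and a
measurement $E=(e_j)$, let
\[
\eta_E(a)=\sum_j\phi(e_j(a)),\qquad
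\eta(a)=\inf_{\text{tests }E}\eta_E(a).
\]
The {\em measurement entropy} $H$ is the restriction of $\eta$ to $\Omega$. It
is bounded and non-negative. The function $\eta$ is concave, and
\begin{equation}\label{scale}
\eta(ta)=t\eta(a)+\phi(t)u(a)\qquad(t\geq0).
\end{equation}
We call $E$ {\em optimal} at $a$ if $\eta_E(a)=\eta(a)$, and we keep the
standing assumption of \cite{BBC} that an optimal test exists. The {\em mixing
entropy} $S(a)$ of a state is the infimum of $\sum_i\phi(\lambda_i)$ over
decompositions $a=\sum_i\lambda_ip_i$ into pure states. The system is
{\em monoentropic} if $H=S$.

A joint state of a classical register $X$ and $B$ is any family $(a_x)$ in $C$
with $\sum_xu(a_x)=1$. Its entropy is $H(XB)=\sum_x\eta(a_x)$ (Lemma 2 of
\cite{BBC}). Conditional entropy and mutual information are given by the usual
formulas.

\begin{definition}
A system $B$ satisfies \SSA{} if (\ref{ssa}) holds in every joint state of $B$
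and two classical bits.
\end{definition}

Put $J(a,b)=\eta(a)+\eta(b)-\eta(a+b)$. This is positively homogeneous, and it
equals $H(X|B)$ for the joint state $(a,b)$ of a bit and $B$. So \SSA{} says
that
\begin{equation}\label{super}
J(a+a',b+b')\geq J(a,b)+J(a',b')\qquad(a,a',b,b'\in C).
\end{equation}
The {\em Holevo bound} says that no test on $B$ yields more than $I(X:B)$ about
$X$. Equivalently, $\eta-\eta_E$ is concave on $C$ for every test $E$.

An {\em atom} is an effect that lies on an extreme ray of $C^*$ and takes the
value $1$ on some state. A measurement is {\em fine-grained} if its effects are
multiples of atoms. The atoms generate $C^*$, so every atom belongs to a
fine-grained measurement.

\begin{definition}
A system is {\em saturated} if all its tests are fine-grained, every
fine-grained measurement with linearly independent effects is a test, and the
set of atoms is closed.
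\end{definition}

Closedness plays the role of the compactness assumption used in Appendix B of
\cite{BBC} to obtain optimal tests. It holds for polytopes, smooth convex bodies
and quantum state spaces.

\begin{lemma}\label{lem:opt}
In a saturated system, $\eta$ is continuous on $C$ and is the minimum of
$\eta_E$ over all fine-grained $E$. A fine-grained measurement that is optimal
at a point of $C^\circ$ has linearly independent effects.
\end{lemma}
\begin{proof}
Let $(e_j)$ be fine-grained. The weights $c_j\geq0$ with $\sum_jc_je_j=u$ form a
polytope, whose vertices are the weights supported on linearly independent
effects. The function $c\mapsto\sum_j\phi(c_je_j(a))$ is concave, so its minimum
is attained at a vertex. If $a\in C^\circ$ it is strictly concave, so the
minimum is attained only at vertices. Continuity follows because the lists of
$d$ non-negative multiples of atoms with sum $u$ form a compact set.
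\end{proof}

\section{Consequences of Strong Subadditivity}\label{sec:analytic}

In this section $B$ is any system satisfying \SSA. Since $J(a,0)=J(0,b)=0$,
Eq.~(\ref{super}) shows that $J$ is non-negative and increasing in each
argument. Thus $\eta$ is subadditive on $C$, and its increments decrease:
\begin{equation}\label{incr}
\eta(a+c+b)-\eta(a+c)\leq\eta(a+b)-\eta(a)\qquad(a,b,c\in C).
\end{equation}
Where the derivatives exist, we write
\[
L(a)=-\nabla\eta(a)-u,\qquad g_a=DL(a)=-D^2\eta(a),\qquad g_a[v]=g_a(v,v).
\]
The form $g_a$ is positive semidefinite. In quantum theory, $L(a)=\ln a$.

\begin{lemma}\label{lem:reg}
The function $\eta$ is continuous on $C$ and twice continuously differentiable
on $C^\circ$. For $a\in C^\circ$ and $b,b_i\in C$ the following hold.
\begin{itemize}
\item[(a)] $L(ta)=L(a)+(\ln t)u$ and $g_{ta}=g_a/t$ for $t>0$, and
$g_a(a,\cdot)=u$.
\item[(b)] $g_a(b,\cdot)\in C^*$. Hence $L$ preserves order.
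\item[(c)] $g_{a+b}[v+sb]\leq g_a[v]+s^2u(b)$ for all $v\in V$ and real $s$. If
$a=\sum_ib_i$, then $g_a[\sum_is_ib_i]\leq\sum_is_i^2u(b_i)$.
\item[(d)] If $p$ is a state with $H(p)=0$, then $L(a)(p)+\ln g_a[p]\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
Concavity of $H$ gives
$0\leq J(a,b)\leq\phi(u(a))+\phi(u(b))-\phi(u(a+b))$. Hence
$\eta(a+b)-\eta(a)\to0$ as $b\to0$ in $C$, uniformly for bounded $a\in C$. Any
two nearby points $a,a'\in C$ satisfy $a+b=a'+b'$ for some small $b,b'\in C$, so
$\eta$ is continuous.

For $a\pm v\in C$, consider the second difference
\[
\Delta(a,v)=2\eta(a)-\eta(a+v)-\eta(a-v)=(2\ln2)\,u(a)-J(a+v,a-v).
\]
By (\ref{super}), it is subadditive in the pair $(a,v)$. By (\ref{scale}),
$\Delta(b,sb)=\kappa(s)u(b)$ for $|s|\leq1$, where
$\kappa(s)=-\phi(1+s)-\phi(1-s)=s^2+O(s^4)$. Splitting $a$ into $(a+v)/2$ and
$(a-v)/2$ gives
\[
0\leq\Delta(a,tv)\leq\kappa(t)u(a)\qquad(|t|\leq1).
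\]
So $\eta$ is both concave and locally semiconvex on $C^\circ$. Such a function
has a locally Lipschitz gradient \cite{CS}, and $g_a$ therefore exists almost
everywhere.

Among the points where it exists, $g_{ta}=g_a/t$ by (\ref{scale}). Also
$g_{a+b}[v]\leq g_a[v]$, because $\Delta(a+b,tv)\leq\Delta(a,tv)$. Consequently
$(1-\eps)a\leq a'\leq(1+\eps)a$ implies
\[
\frac{g_a[v]}{1+\eps}\leq g_{a'}[v]\leq\frac{g_a[v]}{1-\eps}.
\]
Thus $g$ extends continuously to $C^\circ$. A locally Lipschitz map whose
derivative agrees almost everywhere with a continuous map is continuously
differentiable, and this applies to $L$.

Now (a) follows by differentiating (\ref{scale}), and (b) by differentiating
(\ref{incr}). Part (c) is the subadditivity of $\Delta$ at second order.

For (d), let $\gamma=g_a[p]$, which is positive since $g_a(a,p)=1$. Apply (c)
with $b=tp$, $v=p/(1+\gamma t)$ and $s=\gamma/(1+\gamma t)$ to get
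$g_{a+tp}[p]\leq\gamma/(1+\gamma t)$. Integration gives
\[
L(a+tp)(p)\leq L(a)(p)+\ln(1+\gamma t).
\]
Since $\eta(tp)=\phi(t)$, Eq.~(\ref{incr}) gives
$\nabla\eta(a+tp)(p)\leq\phi'(t)$, that is, $L(a+tp)(p)\geq\ln t$. Combine these
bounds and let $t\to\infty$.
\end{proof}

If a test $E=(e_j)$ is optimal at $a\in C^\circ$, then $\eta_E-\eta$ has a
minimum there. Hence
\begin{equation}\label{env}
L(a)=\sum_j\big(\ln e_j(a)\big)\,e_j .
\end{equation}

The next lemma takes the place of a dilation. It turns the logarithmic
divergence of $L$ at one boundary point into an inequality of Holevo type on the
whole cone.

\begin{lemma}\label{lem:bdry}
Let $p\in C$ and $\eps_n\downarrow0$. If $L(p+\eps_na)/\ln\eps_n\to w$ for one
$a\in C^\circ$, then the same is true for every $a\in C^\circ$. If moreover
$e=u-w$ is a nonzero effect, then
\begin{equation}\label{star}
g_a[v]\geq\frac{e(v)^2}{e(a)}\qquad(a\in C^\circ,\ v\in V),
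\end{equation}
and so $\eta-\phi\circ e$ is concave on $C$.
\end{lemma}
\begin{proof}
Given $a,a'\in C^\circ$, choose $K\geq1$ with $K^{-1}a\leq a'\leq Ka$. By Lemma
\ref{lem:reg}(a,b), the difference $L(p+\eps a')-L(p+\eps a)$ lies between
$\pm(\ln K)u$. This proves the first claim.

For $t>0$ and real $\alpha$, Lemma \ref{lem:reg}(a,c) and $g_{p+ta}[v]\geq0$
give
\[
g_a[v-\alpha a]\;\geq\;t\,g_{p+ta}[v-\alpha a]
\;\geq\;t\,g_{p+ta}(a,\alpha^2a-2\alpha v)
\;=\;t\frac{d}{dt}L(p+ta)(\alpha^2a-2\alpha v).
\]
Average over $[\eps_n,1]$ with respect to $dt/t$. The right side tends to
$\alpha^2w(a)-2\alpha w(v)$, and the left side is
$g_a[v]-2\alpha u(v)+\alpha^2u(a)$. Hence
$g_a[v]\geq2\alpha e(v)-\alpha^2e(a)$. The choice $\alpha=e(v)/e(a)$ gives
(\ref{star}). Finally, the Hessian of $\phi\circ e$ is $-e(v)^2/e(a)$.
\end{proof}

\section{Jordan Structure}\label{sec:jordan}

A {\em Euclidean Jordan algebra} is a finite-dimensional real inner product
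space with a commutative, unital, bilinear product satisfying
$x^2\circ(x\circ y)=x\circ(x^2\circ y)$ and
$\langle x\circ y,z\rangle=\langle y,x\circ z\rangle$. Each element is a real
combination of a {\em Jordan frame}, a list of orthogonal primitive idempotents
summing to the unit. The length of a frame is the {\em rank}. The simple
algebras are the real, complex and quaternionic Hermitian matrices, the spin
factors, and an exceptional algebra of rank three \cite{JNW,FK}. An algebra with
no exceptional summand is {\em special}: it has a faithful representation by
complex Hermitian matrices.

We call $B$ a {\em Jordan system} if $V$ is such an algebra, $C$ is its cone of
squares, $u$ is its trace, and $H(a)=-\tr(a\circ\ln a)$.

\begin{theorem}\label{thm:main}
Let $B$ be saturated or monoentropic. Then $B$ satisfies \SSA{} if and only if
it is a Jordan system. If $B$ is saturated, both conditions are equivalent to
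the Holevo bound.
\end{theorem}

Appendix \ref{app:conv} shows that Jordan systems are monoentropic and satisfy
both inequalities. Appendix \ref{app:hol} derives the Jordan structure from the
Holevo bound. Here we derive it from \SSA. In each case we verify the hypotheses
of the following lemma, which is proved in Appendix \ref{app:frames}.

Given $\tau\in C^\circ$, a {\em frame at $\tau$} is a list of states $(p_j)$
with $\sum_jp_j=\tau$, together with a measurement $(e_j)$ such that
$e_j(p_k)=\delta_{jk}$.

\begin{lemma}\label{lem:frames}
A system is a Jordan system if it has a family of frames at one point
$\tau\in C^\circ$ with these properties.
\begin{itemize}
\item[(F1)] Every $v\in V$ is in the span of the states of some frame.
\item[(F2)] For each frame, $\eta(\sum_j\mu_jp_j)=\sum_j\phi(\mu_j)$ whenever
all $\mu_j\geq0$.
\item[(F3)] For each effect $e_j$ of a frame, $\eta-\phi\circ e_j$ is concave.
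\end{itemize}
\end{lemma}

\subsection{Saturated systems}

\begin{proof}[Proof (Theorem \ref{thm:main}, saturated case)]
Assume \SSA.

{\em Step 1: Every atom satisfies (\ref{star}), and no state gives probability
one to two different atoms.}
Let $e$ be an atom and $p$ a state with $e(p)=1$. A fine-grained measurement
containing $e$ shows that $H(p)=0$ and that
\begin{equation}\label{upper}
\eta(p+\eps b)\leq(u-e)(b)\,\phi(\eps)+O(\eps)\qquad(b\in C).
\end{equation}
Fix $a\in C^\circ$. For some $K$ and all $\eps\leq1$ we have
$\eps a\leq p+\eps a\leq Ka$. By Lemma \ref{lem:reg}(a,b),
$L(p+\eps a)/\ln\eps$ stays bounded as $\eps\to0$. Choose a sequence
$\eps\downarrow0$ along which it has a limit $w$, and along which optimal tests
$(e_j^\eps)$ at $p+\eps a$ have constant length and converge to a list $(f_j)$.
This choice does not involve $e$. By continuity, $\sum_j\phi(f_j(p))=0$, so we
may suppose $f_1(p)=1$. Since the atoms form a closed set, $f_1$ is an atom.

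Put $q_j=e_j^\eps(p+\eps a)$. Then $q_1\to1$, and $\phi(q_1)\geq-O(\eps)$
because $q_1\leq1+\eps u(a)$. For $j\geq2$ we have $q_j\to0$, so (\ref{upper})
gives $q_j\leq\phi(q_j)=O(\phi(\eps))$. Therefore
$\liminf(\ln q_j/\ln\eps)\geq1$ for $j\geq2$. By (\ref{env}),
\[
w\geq\sum_{j\geq2}f_j=u-f_1 .
\]
On the other hand, concavity gives
$\eta(p+\eps b)\geq-\eps L(p+\eps b)(b)-\eps u(b)$ for $b\in C^\circ$. Divide by
$\phi(\eps)$ and use (\ref{upper}) and the first part of Lemma \ref{lem:bdry}.
The result is $w\leq u-e$.

Thus $e\leq u-w\leq f_1$. Since $f_1$ lies on an extreme ray and
$e(p)=f_1(p)=1$, all three are equal. So $p$ determines $e$, and Lemma
\ref{lem:bdry} gives (\ref{star}). The atoms span $V^*$, so each $g_a$ is
positive definite.

{\em Step 2: The Hessian at the maximum identifies atoms with states.}
The continuous function $\eta+u$ tends to $-\infty$ at infinity, so it attains
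its maximum on $C$ at some $\tau$. Suppose an atom $e$ vanished at $\tau$. For
$b\in C^\circ$, concavity of $\eta-\phi\circ e$ would give
$\eta(\tau+\eps b)\geq\eta(\tau)+e(b)\phi(\eps)-O(\eps)$, contradicting
maximality. Hence $\tau\in C^\circ$ and $L(\tau)=0$.

Let $e$ be an atom and $p$ a state with $e(p)=1$. The concave function
$\eta-\phi\circ e$ vanishes on the ray through $p$, so it is non-decreasing in
the direction $p$. Its derivative at $\tau$ in that direction is $\ln e(\tau)$.
Therefore $e(\tau)\geq1$ for every atom.

By Lemma \ref{lem:reg}(b), we can write $g_\tau(p,\cdot)=\sum_kc_ke_k$ with
atoms $e_k$ and $c_k>0$. Parts (d) and (a) of that lemma give the two ends of
the chain
\[
1\leq g_\tau[p]=\sum_kc_ke_k(p)\leq\sum_kc_k\leq\sum_kc_ke_k(\tau)
=g_\tau(p,\tau)=1 .
\]
Equality holds throughout. In particular $e_k(p)=1$, so $e_k=e$ by Step 1. We
conclude that
\begin{equation}\label{dual}
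g_\tau(p,\cdot)=e,\qquad e(\tau)=1 .
\end{equation}

{\em Step 3: Every $h\in V^*$ is in the span of a measurement consisting of
atoms.}
By the inverse function theorem, there are points $a_t\to\tau$ with
$L(a_t)=th$. Along a sequence $t\downarrow0$, optimal tests $(e_j^t)$ at $a_t$
have constant length and converge to $(f_1,\dots,f_r,0,\dots,0)$, with
$f_1,\dots,f_r$ nonzero. The limit is fine-grained and optimal at $\tau$, so the
$f_j$ are linearly independent by Lemma \ref{lem:opt}. Since $L(\tau)=0$,
Eq.~(\ref{env}) gives $f_j(\tau)=1$. By (\ref{dual}), the $f_j$ are atoms. Also,
the maximum of $\eta+u$ is $r$.

It remains to control the effects that vanish in the limit. Put
$q_j=e_j^t(a_t)$ and $x=(\ln q_1,\dots,\ln q_r)$, so that $x\to0$. We have
$\sum_j(\phi(q_j)+q_j)\leq r$, and $\phi(q_j)+q_j=1-O(x_j^2)$ for $j\leq r$.
Hence $\sum_{j>r}\phi(q_j)=O(|x|^2)$. Moreover $\|e_j^t\|=O(q_j)$, since $a_t$
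stays in a compact subset of $C^\circ$. Eq.~(\ref{env}) now reads
\[
th=\sum_{j\leq r}x_je_j^t+O(|x|^2).
\]
Linear independence of the $f_j$ gives $|x|=O(t)$. Dividing by $t$ and passing
to a subsequence puts $h$ in the span of $f_1,\dots,f_r$.

{\em Step 4: Frames.}
For each measurement $(f_j)$ consisting of atoms, choose states with
$f_j(p_j)=1$. Then $f_j(p_k)=\delta_{jk}$. The isomorphism
$v\mapsto g_\tau(v,\cdot)$ sends $p_j$ to $f_j$ and $\tau$ to $u$. Hence
$\sum_jp_j=\tau$, and Step 3 gives (F1). Step 1 gives (F3).

For (F2), let $(e_k)$ be any test and put $M_{kj}=e_k(p_j)$. The columns of $M$
sum to $1$. Its rows sum to $e_k(\tau)$, which is at most $1$ by (\ref{dual}).
Since $\phi$ is concave and $\phi(0)=0$,
\[
\sum_k\phi\Big(\sum_jM_{kj}\mu_j\Big)\geq\sum_{k,j}M_{kj}\phi(\mu_j)
=\sum_j\phi(\mu_j).
\]
The test $(f_j)$ attains this bound. Lemma \ref{lem:frames} now applies.
\end{proof}

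\subsection{Monoentropic systems}

Here the tests are arbitrary, so we build frames from optimal preparations.

\medskip
\begin{proof}[Proof (Theorem \ref{thm:main}, monoentropic case)]
Assume \SSA.

{\em Step 1: Optimal decompositions exist.}
Suppose $S(a)=0$. Then $a\geq\lambda_np_n$ for pure states $p_n$ and weights
$\lambda_n\to1$. The $p_n$ converge to $a$, and they are extreme points of the
face of $\Omega$ that has $a$ in its relative interior. This is possible only if
the face is $\{a\}$. So the pure states are exactly the zeros of $S=H$, and they
form a closed set by Lemma \ref{lem:reg}. As in Lemma \ref{lem:opt}, concavity
in the weights lets us restrict to decompositions with at most $d$ terms. The
infimum defining $S$ is therefore attained.

{\em Step 2: Each optimal decomposition determines a measurement.}
Let $a\in C^\circ$, and write $a=\sum_{i=1}^k\lambda_ip_i$ with $p_i$ pure,
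$\lambda_i>0$ and $\eta(a)=\sum_i\phi(\lambda_i)$. For $\mu\in(0,\infty)^k$ put
$a_\mu=\sum_i\mu_ip_i\in C^\circ$. The function
$\mu\mapsto\eta(a_\mu)-\sum_i\phi(\mu_i)$ is non-positive because $H=S$, and
convex by Lemma \ref{lem:reg}(c). It vanishes at $\lambda$, so it vanishes
identically. Thus
\begin{equation}\label{flat}
\eta(a_\mu)=\sum_i\phi(\mu_i),\qquad g_{a_\mu}(p_i,p_j)=\delta_{ij}/\mu_i .
\end{equation}
By Lemma \ref{lem:reg}(a,b), the functionals $e_i=\mu_ig_{a_\mu}(p_i,\cdot)$
form a measurement, and $e_i(p_j)=\delta_{ij}$.

This measurement does not depend on $\mu$. Indeed, by Lemma \ref{lem:reg}(c),
increasing $\mu_j$ decreases $g_{a_\mu}$ by a positive semidefinite form. By
(\ref{flat}), that form vanishes at $p_i$ for $i\neq j$, so it has these $p_i$
in its kernel. Hence $e_i$ is unchanged for $i\neq j$, and so is
$e_j=u-\sum_{i\neq j}e_i$. Integrating, with $\mathbf 1=(1,\dots,1)$, we obtain
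\begin{equation}\label{logflat}
L(a_\mu)=L(a_{\mathbf 1})+\sum_i(\ln\mu_i)e_i .
\end{equation}

{\em Step 3: The longest decompositions.}
Let $r$ be the largest $k$ occurring in Step 2. It is finite because
$\ln k=H(a_{\mathbf 1}/k)$. Since $\phi(t)+t\leq1$, we have $\eta+u\leq r$, with
equality at $a_{\mathbf 1}$ whenever $k=r$. In that case $L(a_{\mathbf 1})=0$.
Fix one decomposition with $k=r$, with states $p_j$ and effects $e_j$, and put
$\tau=\sum_jp_j$. Near $\tau$ we have $\eta+u>r-1$, so all optimal
decompositions there have $r$ terms.

The tangent plane to $\eta+u$ at $a_\mu$ gives
\[
\eta(b)+u(b)\leq\sum_i\mu_i-\sum_i(\ln\mu_i)e_i(b)\qquad(b\in C).
\]
If $b$ is a state with $e_j(b)=1$, take $\mu_j=1$ and let the other $\mu_i$ tend
to zero. We find $H(b)=0$, so $b$ is pure. These states form a convex set, so
$p_j$ is the only one.

{\em Step 4: The interior maximizer is unique.}
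By Lemma \ref{lem:reg}(a,c), any two of the forms $g_a$ bound each other up to a
constant, so they have a common kernel $N$. For $v\in N$ we have $u(v)=0$ and
$e_j(v)=0$. Also $L(a)(v)$ is independent of $a$, and so equals $L(\tau)(v)=0$.
Hence $\eta$ is constant along $N$. Any other maximizer of $\eta+u$ in $C^\circ$
lies in $\tau+N$, since the function is constant on the segment joining it to
$\tau$. It suffices to show that $N=0$.

Choose $\mu$ near $\mathbf 1$ with distinct entries, and a small $v\in N$. Let
$a_\mu+v=\sum_{k=1}^r\lambda_kp_k'$ be an optimal decomposition. By Step 3,
$\sum_kp_k'$ is a maximizer, so it lies in $\tau+N$. The matrix
$M_{jk}=e_j(p_k')$ is therefore doubly stochastic. Furthermore,
\[
\mu=M\lambda,\qquad\sum_j\phi(\mu_j)=\eta(a_\mu+v)=\sum_k\phi(\lambda_k).
\]
By strict concavity of $\phi$, $M_{jk}>0$ implies $\lambda_k=\mu_j$. The $\mu_j$
are distinct, so $M$ is a permutation matrix, which we may take to be the
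identity. Step 3 gives $p_j'=p_j$, and hence $v=0$.

{\em Step 5: Frames.}
Every $r$-term decomposition from Step 2 now gives a frame at $\tau$. The spans
of these frames cover a neighborhood of $\tau$ and each contains $\tau$, which
gives (F1). Eq.~(\ref{flat}) and continuity give (F2). By (\ref{logflat}), each
frame satisfies
\[
L(p_j+\eps\tau)=\ln(1+\eps)\,e_j+(\ln\eps)(u-e_j),
\]
so Lemma \ref{lem:bdry} gives (F3). Lemma \ref{lem:frames} now applies.
\end{proof}

\section{Information Causality}\label{sec:ic}

Alice holds independent bits $X=X_1\dots X_N$ and shares a non-signaling state
with Bob. She performs a test depending on $X$ and sends a classical message
$M$. When asked for bit $k$, Bob tests his system $B$ and makes a guess $b_k$.
IC is the requirement that $\sum_kI(X_k:b_k)$ be at most the length of the
message.

\subsection{Sufficient conditions}

\begin{theorem}\label{thm:ic}
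Suppose Bob's system satisfies any one of the following conditions.
\begin{enumerate}
\item It is saturated and satisfies \SSA.
\item It is monoentropic and satisfies \SSA.
\item It is saturated and satisfies the Holevo bound.
\end{enumerate}
Then $\sum_kI(X_k:b_k)\leq H(M)$. In particular, a theory in which every system
meets one of these conditions satisfies IC.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, $B$ is a Jordan system. So is $MB$, whose algebra is
a direct sum of copies of $V$. Appendix \ref{app:conv} then supplies the
inequalities needed for the argument of \cite{Petal,BBC}, which runs as follows.
Subadditivity of $\eta$ on $C$ and no-signaling give
$H(XMB)\geq H(XB)=H(X)+H(B)$. Concavity gives $H(MB)\leq H(M)+H(B)$. By strong
subadditivity for classical registers,
\[
\sum_kH(X_k|MB)\geq H(X|MB)\geq H(X)-H(M).
\]
The bits are independent, so $\sum_kI(X_k:MB)\leq H(M)$. The Holevo bound for
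$MB$ gives $I(X_k:b_k)\leq I(X_k:MB)$.
\end{proof}

\subsection{Two counterexamples}

Some condition linking the tests to the state space is necessary. Recall that a
{\em squit} is a system with two binary tests and a square state space. Two
squits can share a Popescu--Rohrlich (PR) box, which violates IC \cite{Petal}.

\begin{example}{\em (Strong subadditivity without IC.)
Give the squit an additional test with a single outcome. As noted in \cite{BBC},
its entropy is then zero. Compose such squits and classical registers, allowing
all adaptive sequences of local tests and all non-signaling states. Every test
of a composite reads its classical registers, and one test does nothing else. So
the entropy of each composite is the Shannon entropy of its classical part. This
theory is strongly subadditive, and it contains the PR box.}
\end{example}

\begin{example}\label{ex:closed}{\em (Atoms that do not form a closed set.)
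For $z$ in the unit disk, let
$s_\theta(z)=(1+z_1\cos\theta+z_2\sin\theta)/2$. Put
\[
\Omega=\{(z,x_1,x_2):\ |z|\leq1,\ 0\leq x_k\leq s_0(z)\},
\]
and let $H$ be the infimum over all fine-grained measurements. The cone $C^*$ is
generated by the $s_\theta$, the $x_k$ and the $s_0-x_k$. All of these are atoms
except $s_0$.

In a fine-grained measurement, $x_k$ and $s_0-x_k$ have equal total weight.
Merging all such outcomes gives a fine-grained measurement on the disk, with no
greater entropy. So $H$ is at least the von Neumann entropy of $z$, regarded as
a real qubit state. The measurements $(s_\theta,s_{\theta+\pi})$ with
$\theta\neq0,\pi$ show that equality holds, although the infimum is not always
attained. Hence \SSA{} holds. But the face $z=(1,0)$ is a square, and the tests
$(x_k,s_0-x_k,s_\pi)$ make it a squit. Two such systems can therefore share a PR
box.}
\end{example}

\subsection{Composite systems and Bell correlations}

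We use the composites of \cite{BBC}. Their tests include the product tests, and
their conditional states belong to the component state spaces. Measurement
entropy is then subadditive (Theorem 3 of \cite{BBC}). We say that a theory
{\em has product states} if, for each composite, there is a bilinear map
$(a,b)\mapsto a\otimes b$ taking pairs of states to joint states with the
corresponding product statistics.

\begin{theorem}\label{thm:bell}
Suppose a theory is closed under composition and has product states, and that
each of its systems meets one of the conditions of Theorem \ref{thm:ic}. Then
each system is a special Jordan system. The statistics of local tests on any
number of systems can be reproduced by local measurements on a
finite-dimensional quantum state.
\end{theorem}

It matters here that the composites also meet the conditions. Locally quantum
systems and no-signaling force quantum correlations for two parties, but not for
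three \cite{Loc}. The exclusion of the exceptional algebra parallels a result of
Barnum, Graydon and Wilce \cite{BGW}.

\medskip
\begin{proof}
Each system is a Jordan system. Identify $V^*$ with $V$ by the trace inner
product, so that $C^*=C$ and $u$ is the unit.

First, the outcomes of tests generate a dense subcone of $C$. By (\ref{env}),
the subcone contains $-\ln a$ for every interior state $a$. If $h\in C$ has
least eigenvalue zero and $a$ is proportional to $\exp(-sh)$, then
$-s^{-1}\ln a\to h$ as $s\to\infty$. The subcone also contains $u$, which proves
density. Since conditional states are states, the product of outcomes extends to
a bilinear map $\boxtimes:V_A\times V_B\to V_{AB}$. By density, it takes pairs
of positive elements to positive elements.

Let $(p_i)$ and $(q_j)$ be Jordan frames of $A$ and $B$, of lengths $r_A$ and
$r_B$. By subadditivity, the state $c_{ij}=p_i\otimes q_j$ has entropy zero, so
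it is a primitive idempotent. The effects $f_{ij}=p_i\boxtimes q_j$ sum to $u$
and satisfy $\langle f_{ij},c_{kl}\rangle=\delta_{ik}\delta_{jl}$. An effect
that has value $1$ on a primitive idempotent dominates it, so
$f_{ij}\geq c_{ij}$. Subadditivity at the maximally mixed state of $AB$ gives
$r_{AB}\leq r_Ar_B$. Comparing traces, we find $f_{ij}=c_{ij}$. Thus
$\boxtimes=\otimes$, and products of Jordan frames are Jordan frames.

Suppose $V_A$ had an exceptional summand. Its primitive idempotents form a
connected set, so their products $p\otimes q$ all lie in one simple summand of
$V_{AA}$. That summand has rank at least nine, and is therefore special. For
fixed $q$, the map $x\mapsto x\otimes q$ is linear and injective, and it
preserves squares. It would embed the exceptional algebra in a special one,
which is impossible.

Now represent the algebra of $A_1\cdots A_n$ faithfully and unitally by
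Hermitian matrices. Any state extends to a density matrix. Given local effects
$x_1,\dots,x_n$, the elements
$u\otimes\cdots\otimes x_k\otimes\cdots\otimes u$ are diagonal in one product
frame. Their matrices therefore commute, and their product represents
$x_1\otimes\cdots\otimes x_n$. This is a finite-dimensional quantum model in
which different parties' measurements commute. Such a model is equivalent to one
on a tensor product of finite-dimensional spaces \cite{ScW}.
\end{proof}

\section{Conclusions and Further Questions}\label{sec:conc}

For saturated systems, strong subadditivity for two classical bits supplies
everything used in the derivation of IC in \cite{BBC}. For monoentropic systems
with arbitrary tests, it makes the Holevo hypothesis redundant. In both cases it
determines the possible state spaces completely. No other saturated or
monoentropic system can be shown to satisfy IC by this entropic argument.

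Two questions remain open. The first is whether the closedness of the atoms can
be weakened to the existence of optimal tests. Example \ref{ex:closed} has
neither property.

The second is whether monoentropicity alone suffices in a theory closed under
composition and having product states. For a single system it does not force
Jordan structure. On the unit ball of any smooth, strictly convex norm, with the
fine-grained tests, $H$ and $S$ both equal the binary entropy of
$(1+\|z\|)/2$. A proof would therefore have to use the monoentropicity of the
composites.

\appendix

\section{From frames to Jordan algebras}\label{app:frames}

As in \cite{AOU}, the algebra comes from the second- and third-order terms of
the entropy. Here (F3) is what forces these terms to be polynomials.

\medskip
\begin{proof}[Proof (Lemma \ref{lem:frames})]
Write $v=\sum_jx_jp_j$ in a frame, and put $Q(v)=\sum_jx_j^2$ and
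$T(v)=\sum_jx_j^3$. By (F2),
\[
\eta(\tau+tv)=-t\,u(v)-\frac{t^2}{2}Q(v)+\frac{t^3}{6}T(v)+O(t^4),
\]
so $Q$ and $T$ do not depend on the frame chosen.

Let $p$ and $e$ be a corresponding state and effect in some frame. Then
$e(\tau)=1$. By (F3), $\psi(v)=\eta(\tau+v)-\phi(1+e(v))$ is concave near $0$.
With $Q_e=Q-e^2$ and $T_e=T-e^3$, its expansion is
\begin{equation}\label{psi}
\psi(tv)=-t(u-e)(v)-\frac{t^2}{2}Q_e(v)+\frac{t^3}{6}T_e(v)+O(t^4).
\end{equation}
Removing the linear term, dividing by $t^2$ and letting $t\to0$ shows that $Q_e$
is convex. It vanishes on the line $\mathbb Rp$. A finite convex function that
is constant on a line is constant on all parallel lines, so
\begin{equation}\label{Qe}
Q_e(v+sp)=Q_e(v).
\end{equation}
Now replace $v$ by $v+sp$ in (\ref{psi}). The first two terms do not depend on
$s$. Remove them, divide by $|t|^3$, and let $t\to0$ from each side. It follows
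that $s\mapsto T_e(v+sp)$ is both concave and convex, hence affine.

By (F1), $V$ has a basis of frame states. In these coordinates, $Q$ and $T$ are
polynomials of degree at most three in each variable separately, and so are
polynomials. By homogeneity, $Q(v)=\langle v,v\rangle$ for an inner product, and
$T(v)=T(v,v,v)$ for a symmetric trilinear form. Eq.~(\ref{Qe}) gives
$e=\langle p,\cdot\rangle$. Define a commutative product by
$\langle x\circ y,z\rangle=T(x,y,z)$.

For any two frames, the matrix $e_j(p_k')$ is doubly stochastic. Convexity of
$t^3$ on $[0,\infty)$ therefore gives $T(v)\geq\sum_je_j(v)^3$ for $v\in C$.
Equality holds at the interior points $v=\sum_j\mu_jp_j$ with all $\mu_j>0$, so
the gradients agree there. This says that $v\circ v=\sum_j\mu_j^2p_j$, and hence
\[
p_i\circ p_j=\delta_{ij}p_i .
\]
By (F1), $\tau$ is a unit and every element lies in an associative subalgebra.

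The passage to the Jordan identity goes back to \cite{JNW}, and is short here.
Let $R_x$ denote multiplication by $x$, which is self-adjoint. Differentiating
$x^2\circ x^2=x\circ(x\circ x^2)$ gives
\[
4R_{x^2}R_x=R_{x^3}+R_xR_{x^2}+2R_x^3 .
\]
Subtracting the adjoint equation gives $5[R_{x^2},R_x]=0$, which is the Jordan
identity.

An element $\sum_jx_jp_j$ lies in $C$ exactly when all $x_j\geq0$, so $C$ is the
cone of squares. Every idempotent is a sum of states from one frame. The
primitive idempotents are thus the frame states, and $u$ is the trace. Finally,
(F2) identifies $H$ as the von Neumann entropy.
\end{proof}

\section{The Holevo bound as sole hypothesis}\label{app:hol}

\begin{proof}[Proof (Theorem \ref{thm:main}, Holevo case)]
Let $B$ be saturated and satisfy the Holevo bound. A fine-grained measurement
$E$ is a mixture of vertices of the polytope in Lemma \ref{lem:opt}, and
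$\eta_E$ differs from the corresponding mixture of their entropies by a linear
function. So $\eta-\eta_E$ is concave. Given an effect $f$, let $E$ be a
fine-grained refinement of $(f,u-f)$. Then $\eta_E-\phi\circ f$ is concave, by
concavity of classical conditional entropy. Hence $\eta-\phi\circ f$ is concave
for every effect $f$. This gives (F3), and shows that $\eta$ is strictly
concave.

{\em For each $a\in C$ there is a largest effect $w_a$ vanishing at $a$.}
Take a test that is optimal at $a$, and let $w_a$ be the sum of its effects that
vanish at $a$. If $f$ is an effect with $f(a)=0$, then for $b\in C$,
\[
f(b)\phi(\eps)-O(\eps)\leq\eta(a+\eps b)-\eta(a)\leq w_a(b)\phi(\eps)+O(\eps).
\]
Hence $f\leq w_a$.

Let $e$ be an atom and $p$ a state with $e(p)=1$. Then $u-w_p\leq e$, so
$w_p=u-e$ by extremality. If also $e(a)=0$, then
\begin{equation}\label{peel}
w_{a+p}=w_a-e .
\end{equation}
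Indeed, $w_a-e$ is an effect vanishing at $a+p$, which gives one inequality.
Since $w_{a+p}\leq u-e$, the functional $w_{a+p}+e$ is an effect vanishing at
$a$, which gives the other.

{\em A list of atoms that vanish at $a$ and have sum at most $u$ extends to a
list with sum $w_a$.}
Choose states with $e_i(p_j)=\delta_{ij}$, and put $a'=a+\sum_ip_i$. Repeated
use of (\ref{peel}) gives $w_{a'}=w_a-\sum_ie_i$. If this is nonzero, some atom
vanishes at $a'$. That atom is at most $w_{a'}$ and can be appended. The list
stays linearly independent, so the process ends.

{\em Every $h\in C^*$ with $h(a)=0$ is in the span of a list of atoms with sum
$w_a$.}
We use induction on the dimension of the face $\{f\in C^*:f(a)=0\}$. The case
$h=0$ follows from the previous paragraph. Otherwise, scale $h$ to have maximum
$1$ on $\Omega$, attained at $b$. Then $w_a-h\in C^*$ vanishes at $a+b$. The
face associated with $a+b$ is smaller, since it omits $h$. By induction,
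$w_a-h$ is in the span of atoms with sum $w_{a+b}$. Extend that list to one with
sum $w_a$.

Taking $a=0$ and adding multiples of $u$, we can write every $h\in V^*$ as
$\sum_jh_je_j$ for a measurement $E=(e_j)$ consisting of atoms. Choose states
with $e_j(p_k)=\delta_{jk}$. The function $\eta-\eta_E$ is concave, positively
homogeneous and non-positive, and it vanishes at each $p_j$. So it vanishes on
the cone they generate, which is (F2).

For all $a\in C$,
\[
(\eta+u+h)(a)\leq(\eta_E+u+h)(a)\leq\sum_j\exp(h_j),
\]
with equality at $\sum_j\exp(h_j)p_j$. By strict concavity, this is the only
maximizer of $\eta+u+h$. The case $h=0$ shows that $\tau=\sum_jp_j$ is the same
for all $E$. Every $a\in C^\circ$ maximizes $\eta+u+h$ for some $h$, and so is a
positive combination of one list $(p_j)$. This gives $\tau\in C^\circ$ and (F1),
and Lemma \ref{lem:frames} applies.
\end{proof}

\section{Entropy inequalities in Jordan algebras}\label{app:conv}

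The results of this appendix are not new in substance; see \cite{Har,SAH}. We
include a short derivation that covers the exceptional algebra.

Let $D(a\|b)=\tr a\circ(\ln a-\ln b)$, with the usual conventions on supports.
For positive semidefinite matrices, Frenkel (Theorem 6 of \cite{Fr}) proved that
\begin{equation}\label{frenkel}
D(a\|b)=\tr(a-b)+\int_{-\infty}^{\infty}
\frac{\tr\big((1-t)a+tb\big)_-}{|t|(t-1)^2}\,dt ,
\end{equation}
where $x_-$ is the negative part of $x$. The formula holds in every Euclidean
Jordan algebra. By the Shirshov--Cohn theorem \cite{HS}, the subalgebra
generated by $a$, $b$ and the unit is special. On each of its simple summands,
the trace of $V$ is a positive multiple of the matrix trace in a faithful unital
representation \cite{FK}. Both sides of (\ref{frenkel}) add over these summands.

Now $\tr x_-=\min\{\tr c:\ c\geq0,\ x+c\geq0\}$. This is subadditive in $x$, and
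it does not increase under positive trace-preserving maps. By (\ref{frenkel}),
$D$ is jointly subadditive and does not increase under such maps.

For a joint state $(a_x)$ with $a=\sum_xa_x$, we have
\[
H(X|B)=-\sum_xD(a_x\|a),\qquad I(X:B)=\sum_xD\big(a_x\,\|\,u(a_x)a\big).
\]
Subadditivity of $D$, applied to the first formula, gives $H(X|YB)\leq H(X|B)$
for all classical $X$ and $Y$. Monotonicity of $D$ under measurements, applied
to the second, gives the Holevo bound.

Finally, \SSA{} makes $\eta$ subadditive on $C$, and $\eta$ vanishes on pure
states, so $H\leq S$. The spectral decomposition gives $S\leq H$. Jordan systems
are therefore monoentropic.

\end{document}
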